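\documentclass[11pt,letterpaper]{article}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setR}{\mathbb{R}}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\hgt}{height}
\DeclareMathOperator{\fr}{frac}

\title{A Short Proof of the Logarithmic Additive\\ Integrality Gap for Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
In \emph{bin packing}, items with sizes in $[0,1]$ must be distributed over as few unit bins as possible. Hoberg and Rothvoss showed that a randomized polynomial time algorithm can come within $O(\log OPT_f)$ bins of the value $OPT_f$ of the Gilmore-Gomory LP. Their proof combines a 2-stage packing with the Lovett-Meka partial coloring algorithm.

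We give a short, elementary proof of this theorem, with a deterministic algorithm. Instead of choosing a bin for each item, we choose the \emph{interval} of $[0,1)$ that it will occupy. If no point lies in more than $k$ of these intervals, then $k$ bins suffice. The LP supplies a fractional choice of intervals, and this choice can be rounded by counting equations and unknowns.
\end{abstract}

\section{Introduction}

\emph{Bin Packing} asks for a partition of a list of items into the least number of sets of total size at most $1$. It has been studied in operations research since the 1950's~\cite{Eis57} and is strongly $\mathbf{NP}$-hard~\cite{GJ79}. The first guarantees were for greedy rules: \emph{First Fit}, which puts each item into the first bin with enough room, uses at most $1.7\cdot OPT+O(1)$ bins, and sorting the items beforehand improves the factor to $\frac{11}{9}$~\cite{JDU74}. Fernandez de la Vega and Lueker~\cite{FL81} brought the asymptotic factor down to $1+\varepsilon$, and Karmarkar and Karp~\cite{KK82} reached $OPT+O(\log^2 OPT)$ bins by rounding a linear program.

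To state that program, write an instance as $(s,b)$, where $s\in[0,1]^n$ lists the sizes of the $n$ item types and the integer $b_i\ge1$ is the number of items of type $i$. A \emph{pattern} is a vector $p\in\setZ_{\ge0}^n$ with $s^Tp\le1$. If $A$ is the matrix whose columns are the patterns, the \emph{Gilmore-Gomory LP relaxation}~\cite{Eis57,GG61} is
\begin{equation}\label{eq:LP}
  OPT_f:=\inf\left\{\bm{1}^Tx \mid Ax\ge b,\ x\ge\bm{0}\right\}.
\end{equation}
Its value is at most the optimal number of bins $OPT$. It is at least the total size $s^Tb$, because $s^Tb\le s^TAx\le\bm{1}^Tx$ for every feasible $x$. In algorithmic statements the sizes are rational, and ``polynomial time'' refers to $\sum_i b_i$ and the encoding length of the sizes. Like the earlier algorithms, ours starts from a nearly optimal fractional solution.

\begin{theorem}[Karmarkar-Karp~\cite{KK82}]\label{thm:LP}
Given an instance with positive sizes, a deterministic polynomial time algorithm finds a feasible solution $x$ of \eqref{eq:LP} with $\bm{1}^Tx\le OPT_f+1$ and at most $n$ nonzero entries.
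\end{theorem}

This is the only result that we use without proof, and it matters only for the running time. To bound the integrality gap, take any basic optimal solution.

Rothvoss~\cite{Rot13} lowered the additive loss to $O(\log OPT_f\cdot\log\log OPT_f)$ with the partial coloring algorithm of Lovett and Meka~\cite{LM12}, and Hoberg and Rothvoss~\cite{HR17} obtained $O(\log OPT_f)$. In the other direction, a recent preprint of OpenAI~\cite{Ope26} shows that the additive gap is unbounded, and Doron-Arad~\cite{Dor26} gives a lower bound of $\Omega(\log^* OPT)$.

The algorithms of \cite{KK82,Rot13,HR17} round one variable per pattern. A pattern may hold many small items, so a single variable can have a large effect on the item counts. To control this effect, Hoberg and Rothvoss group items and glue them into containers, in every size class and every iteration. They then apply Lovett-Meka to a hierarchy of constraints with varying error parameters. We instead give each item of each pattern its own variable and remember only its position in the bin. Such a variable involves one item type and two endpoints, however small the item is.

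\subsection{Our contribution}

We prove the main theorem of \cite{HR17} in the following explicit form.

\begin{theorem}\label{thm:main}
A deterministic polynomial time algorithm packs every Bin Packing instance $(s,b)$ with $s\in[0,1]^n$ into at most
\[
  OPT_f+51\log_2(OPT_f+1)+8
\]
bins.
\end{theorem}

The contribution is the proof, and the constants are not optimized. It needs no grouping of items, no hierarchy of size classes, no containers and no partial coloring theorem. The LP is solved once, and the rest is sorting and Gaussian elimination.

The closest earlier work is that of Doron-Arad~\cite[Theorem~1.2 and Section~2.3]{Dor26}. He regards a pattern as a path through its partial sums and encodes each step of the path as a bin of a new \emph{3-partition} instance, that is, one with all sizes in $(\frac14,\frac12)$. A loss of $t$ bins in the new instance becomes a loss of at most $96t+3$ in the original one, both measured against the LP whose patterns are sets of input items. The reduction is designed to transfer lower bounds. However, the Karmarkar-Karp algorithm loses only a single logarithm on 3-partition instances, so the two together already yield a deterministic logarithmic guarantee without Lovett-Meka. We also cut patterns at their partial sums, but we round the pieces directly. This removes the auxiliary instance with its eight classes of items, the encoding of those classes into sizes, the estimate for bins that violate the encoding, and the decoding. The Karmarkar-Karp rounding, which that route still needs at the end, is replaced by the two short arguments in Sections~\ref{sec:checkpoints} and~\ref{sec:rounding}.

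The individual tools are classical. Variables indexed by an item and its position appear in the arc-flow model of Val\'erio de Carvalho~\cite{Val99}, and Lemma~\ref{lem:pack} is the textbook greedy coloring of interval graphs. Rounding along the kernel of a small linear system goes back to Beck and Fiala~\cite{BF81}. Preserving regularly spaced prefix sums for logarithmically many rounds is Bohus' method for the discrepancy of permutations~\cite{Boh90}, a problem that Eisenbrand, P\'alv\"olgyi and Rothvoss~\cite{EPR13} connected to bin packing. We count assignment constraints as Lenstra, Shmoys and Tardos~\cite{LST90} do, and Bansal and Kulkarni~\cite{BK15} use a similar combination of assignment constraints and coarsened time constraints for flow-time scheduling.

\section{An interval packing mechanism}\label{sec:intervals}

Tiny items can be left for the end, by a standard argument from \cite{FL81,KK82} that we include in Appendix~A.

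\begin{lemma}\label{lem:small}
Suppose the total size $U:=s^Tb$ is at least $2$, and the items of size at least $\frac1U$ have been packed into $k$ bins. Then adding the other items by First Fit results in at most $\max\{k,U+3\}$ bins.
\end{lemma}

So assume for now that all sizes are at least some $s_{\min}>0$. Figure~\ref{fig:example} illustrates the mechanism for three items of sizes $s=(0.5,0.4,0.3)$, covered by three patterns of weight $\frac12$. We draw each pattern by placing its items side by side in $[0,1)$. This offers every item two intervals, each with weight $\frac12$. Now we forget the patterns and select one interval per item, say the shaded one. No point is covered more than twice, and two bins are enough. Items 2 and 3 may share a bin because their intervals are disjoint, even though these intervals come from different patterns.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=8cm,y=0.85cm]
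  \draw[fill=black!20] (0,2) rectangle (0.5,2.7);
  \draw[fill=black!20] (0.5,2) rectangle (0.9,2.7);
  \draw (0,1) rectangle (0.4,1.7);
  \draw (0.4,1) rectangle (0.7,1.7);
  \draw[fill=black!20] (0,0) rectangle (0.3,0.7);
  \draw (0.3,0) rectangle (0.8,0.7);
  \draw[very thick] (0,2) rectangle (1,2.7);
  \draw[very thick] (0,1) rectangle (1,1.7);
  \draw[very thick] (0,0) rectangle (1,0.7);
  \node at (0.25,2.35) {item 1}; \node at (0.70,2.35) {item 2};
  \node at (0.20,1.35) {item 2}; \node at (0.55,1.35) {item 3};
  \node at (0.15,0.35) {item 3}; \node at (0.55,0.35) {item 1};
  \node[left] at (-0.02,2.35) {$x_{p_1}=\frac12$};
  \node[left] at (-0.02,1.35) {$x_{p_2}=\frac12$};
  \node[left] at (-0.02,0.35) {$x_{p_3}=\frac12$};
  \node[below] at (0,0) {$0$}; \node[below] at (1,0) {$1$};
\end{tikzpicture}
\caption{Six slots of weight $\frac12$ form a layout of height $\frac32$. The shaded slots, with weight $1$ each, form an integral layout of height $2$.}
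\label{fig:example}
\end{figure}

In general, a \emph{slot} for type $i$ is a half-open interval $[a,a+s_i)\subseteq[0,1)$. We work with a list of slots $I_1,\ldots,I_N$, repetitions allowed, and a partition $J_1,\ldots,J_n$ of $\{1,\ldots,N\}$ in which $J_i$ indexes the slots for type $i$. A \emph{layout} is a vector of weights $y\in\setR_{\ge0}^N$ with
\begin{equation}\label{eq:layout}
  \sum_{j\in J_i}y_j=b_i\qquad\text{for } i=1,\ldots,n.
\end{equation}
For any $y\in\setR^N$ and $t\in\setR$, put
\[
  \load(y,t):=\sum_{j:\,t\in I_j}y_j,\qquad
  \hgt(y):=\max_{t}\,\load(y,t),\qquad
  \fr(y):=\{j\mid y_j\notin\setZ\}.
\]
The LP provides a layout of small height.

\begin{lemma}\label{lem:start}
In polynomial time one can find $N\le n/s_{\min}$ slots and a layout $y$ on them with $\hgt(y)\le OPT_f+1$.
\end{lemma}
\begin{proof}
Take $x$ from Theorem~\ref{thm:LP}. For each of the at most $n$ patterns $p$ with $x_p>0$, place the items of $p$ side by side, starting at $0$. This creates at most $1/s_{\min}$ disjoint slots, and we give each of them weight $x_p$. A point lies in at most one slot per pattern, so its load is at most $\bm{1}^Tx$. The slots for type $i$ have total weight $(Ax)_i\ge b_i$. Multiplying their weights by $b_i/(Ax)_i$ establishes \eqref{eq:layout} and increases no load.
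\end{proof}

Conversely, an integral layout is as good as a packing.

\begin{lemma}\label{lem:pack}
Given an integral layout $y$ of height $k$, one can pack all items into $k$ bins in polynomial time.
\end{lemma}
\begin{proof}
By \eqref{eq:layout}, we can give every item a slot for its type so that $I_j$ is used $y_j$ times. Process the items in increasing order of their left endpoints. If the current item has the interval $[a,a+s_i)$, then every earlier interval that meets it contains $a$. Since $\load(y,a)\le k$ and the current item counts towards this load, at most $k-1$ earlier items have such an interval. One of the $k$ bins contains none of them, and we put the current item there. In the end the items in any bin have disjoint intervals within $[0,1)$, so their sizes sum to at most $1$.
\end{proof}

It remains to make a layout integral. One iteration achieves the following.

\begin{theorem}\label{thm:iteration}
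Given a layout $y$, one can find in polynomial time a layout $z$ on the same slots with $\hgt(z)\le\hgt(y)+7$ and $|\fr(z)|\le\frac34|\fr(y)|$.
\end{theorem}

Writing $m:=|\fr(y)|$, the iteration has two steps.
\begin{enumerate}
\item[(I)] \emph{Choosing the checkpoints} (Section~\ref{sec:checkpoints}). We select at most $\frac m4$ points whose loads determine all other loads up to an error of $7$.
\item[(II)] \emph{Applying linear algebra} (Section~\ref{sec:rounding}). Preserving these loads and \eqref{eq:layout} takes at most $\frac34m$ equations, which leaves room to make a quarter of the fractional weights integral.
\end{enumerate}
We first deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U:=s^Tb\le OPT_f$. If $U<2$, then First Fit uses at most $3$ bins, since any two of its bins together hold more than $1$. So let $U\ge2$, and consider the instance formed by the items of size at least $s_{\min}:=\frac1U$. It has at most $U^2$ items, hence at most $U^2$ types, and its LP value is at most $OPT_f$. Lemma~\ref{lem:start} gives a layout for it with at most $U^3$ slots and height at most $OPT_f+1$.

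Apply Theorem~\ref{thm:iteration} $r:=\lfloor 3\log_{4/3}U\rfloor+1$ times. As $(\frac34)^rU^3<1$, the resulting layout is integral. Its height is at most
\[
  OPT_f+1+7r\ \le\ OPT_f+8+21\log_{4/3}U\ \le\ OPT_f+8+51\log_2 OPT_f .
\]
Lemma~\ref{lem:pack} turns it into a packing with at most this many bins. By Lemma~\ref{lem:small}, the bound still holds after the remaining items are added.
\end{proof}

\section{Choosing the checkpoints}\label{sec:checkpoints}

Fix a layout $y$ with $m=|\fr(y)|$. We will look for $z$ in the box
\[
  B:=\left\{z\in\setR^N \mid \lfloor y_j\rfloor\le z_j\le\lceil y_j\rceil\text{ for all }j\right\}.
\]
List the endpoints of the slots $I_j$ with $j\in\fr(y)$, with repetitions, as $e_1\le e_2\le\dots\le e_{2m}$. The \emph{checkpoints} are $e_8,e_{16},e_{24},\ldots$, so there are at most $\frac m4$ of them.

\begin{lemma}\label{lem:checkpoints}
If $z\in B$ satisfies $\load(z,c)=\load(y,c)$ at every checkpoint $c$, then $\hgt(z)\le\hgt(y)+7$.
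\end{lemma}
\begin{proof}
The vector $d:=z-y$ vanishes outside $\fr(y)$, and $|d_j|\le1$ for all $j$. Fix $t\in[0,1)$. Let $c$ be the largest checkpoint with $c\le t$, or $c:=-1$ if there is none. In both cases $\load(d,c)=0$. The range $(c,t]$ contains no checkpoint, so it contains at most $7$ entries of the list $e_1,\ldots,e_{2m}$. A slot that contains exactly one of $c$ and $t$ has an endpoint in $(c,t]$. Hence at most $7$ such slots have $d_j\ne0$, and
\[
  \load(z,t)-\load(y,t)=\load(d,t)-\load(d,c)\le7.\qedhere
\]
\end{proof}

\section{Applying linear algebra}\label{sec:rounding}

\begin{proof}[Proof of Theorem~\ref{thm:iteration}]
Call a type $i$ \emph{active} if $J_i$ meets $\fr(y)$. The weights in $J_i$ sum to the integer $b_i$, so an active type has at least two fractional weights. Thus at most $\frac m2$ types are active, and the homogeneous system
\begin{equation}\label{eq:system}
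\begin{aligned}
  \textstyle\sum_{j\in J_i}v_j&=0 &&\text{for every active type } i,\\
  \load(v,c)&=0 &&\text{for every checkpoint } c
\end{aligned}
\end{equation}
has at most $\frac m2+\frac m4=\frac34m$ equations.

Start with $z:=y$. As long as $|\fr(z)|>\frac34m$, the system has a nonzero solution $v$ supported on $\fr(z)$, since there are more unknowns than equations. Replace $z$ by $z+\lambda v$, where $\lambda>0$ is the least value at which another coordinate becomes an integer. Integral coordinates stay fixed and no coordinate passes an integer, so $z$ remains in $B$. After at most $m$ steps we have $|\fr(z)|\le\frac34m$.

The final $z$ is nonnegative because it lies in $B$. It satisfies \eqref{eq:layout} for the active types by \eqref{eq:system}, and for the other types because their weights did not move. So $z$ is a layout. Its loads at the checkpoints equal those of $y$, and Lemma~\ref{lem:checkpoints} gives $\hgt(z)\le\hgt(y)+7$.

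For the running time, note that \eqref{eq:system} has $0/1$ coefficients. By Cramer's rule, Gaussian elimination yields an integral $v$ with entries of absolute value at most $N!$. A step then multiplies the common denominator of $z$ by at most $N!$. Even over repeated applications of the theorem there are at most $N$ steps in total, so all numbers keep polynomial length.
\end{proof}

\appendix

\section*{Appendix A}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
If First Fit opens no further bin, the number of bins stays $k$. Otherwise, let $k'$ be the final number. The last bin was opened for an item of size less than $\frac1U$ that fitted nowhere else, so each of the other bins holds more than $1-\frac1U$. Therefore $(k'-1)(1-\frac1U)\le U$, and since $U\ge2$,
\[
  k'\ \le\ 1+\frac{U^2}{U-1}\ =\ U+2+\frac1{U-1}\ \le\ U+3.\qedhere
\]
\end{proof}

\end{document}
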